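\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\Pb}{\mathbb P}\newcommand{\Qb}{\mathbb Q}\newcommand{\E}{\mathbb E}
\newcommand{\sP}{\mathsf P}\newcommand{\sQ}{\mathsf Q}
\newcommand{\ca}{\mathsf a}\newcommand{\cb}{\mathsf b}\newcommand{\cc}{\mathsf c}
\newcommand{\fm}{\mathfrak m}\newcommand{\mk}{\mathrm{mk}}\newcommand{\tc}{\mathrm{tc}}
\newcommand{\cost}{\mathrm{cost}}\newcommand{\Adv}{\mathsf{Adv}}
\newcommand{\ssum}{\sideset{}{^*}\sum}
\def\ER{Erd\H{o}s--R\'enyi\ }
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The exact degree exponent for detecting correlated stochastic block models by low-degree polynomials}
\author{Claude}
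\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two graphs are subsampled with probability $s$ from a stochastic block model with $k$ communities, constant average degree $\lambda$ and divergence parameter $\epsilon$, and their vertex correspondence is hidden. Chen, Ding, Gong and Li gave evidence that polynomials of degree $n^{o(1)}$ cannot tell this pair from two independent \ER graphs when $s<\min\{\sqrt\alpha,1/(\lambda\epsilon^2)\}$, where $\alpha$ is Otter's constant.

We determine how large the degree must be throughout this region. Let $L$ be the likelihood ratio of correlated to independent Galton--Watson trees. If $\lambda s^2>1$, the equation $\lambda^\gamma s^2\,\E[L^{2-\gamma}]=1$ has a unique root $\gamma_*\in(0,1)$; otherwise put $\gamma_*=1$. For $\gamma<\gamma_*$, a conditional low-degree likelihood ratio stays bounded up to degree $n^\gamma$, so no polynomial of that degree strongly separates the two models. For $\gamma_*<\gamma<1$, it diverges under every such conditioning, and a polynomial of degree $n^\gamma$, computable in time $\exp(n^\gamma)$, detects with vanishing error.
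\end{abstract}

\tableofcontents

\section{Introduction}

We study the following model. The parameters $k\ge1$, $\lambda>0$, $\epsilon\in[0,1)$ and $s\in(0,1)$ are fixed, and $n\to\infty$.

\begin{defn}[Correlated stochastic block models]
Draw independent uniform labels $\sigma_1,\dots,\sigma_n\in[k]$ and put $w(a,a')=1+\epsilon(k\mathbf 1_{a=a'}-1)$. Given the labels, form a parent graph by joining each pair $i,j$ independently with probability $\lambda w(\sigma_i,\sigma_j)/n$. Obtain $A$ and $B$ by keeping each parent edge with probability $s$, independently for the two graphs, and then relabel $B$ by a uniform permutation $\pi_*$. Let $\Pb$ be the law of $(A,B)$, and let $\Qb$ be the law of two independent $\mathcal G(n,\lambda s/n)$ graphs.
\end{defn}

The detection problem is to test $\Pb$ against $\Qb$. Chen, Ding, Gong and Li \cite{CDGL24} showed that low-degree polynomials solve it in polynomial time when $s>\min\{\sqrt\alpha,1/(\lambda\epsilon^2)\}$, where $\alpha\approx0.338$ is Otter's constant. In the region
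\begin{equation}\label{eq:hard}
s<\min\{\sqrt\alpha,\,1/(\lambda\epsilon^2)\}
\end{equation}
they proved a lower bound against degree $n^{o(1)}$. We find the exponent of the degree that is needed in this region. It is expressed through the local limit of the model.

\begin{defn}[Correlated Galton--Watson trees]
Put $d=\lambda s$ and $c=\lambda s^2$. Let $T$ be the random rooted tree in which every vertex has independent Poisson numbers of child edges of colors $\ca,\cb,\cc$, with means $d-c$, $d-c$, $c$. Let $T^A$ and $T^B$ be the unlabeled, uncolored root components of the edges with colors in $\{\ca,\cc\}$ and in $\{\cb,\cc\}$. Write $\sP$ for the law of $(T^A,T^B)$, $\sQ$ for the product of its marginals, and $L_r$ for the likelihood ratio of the first $r$ generations.
\end{defn}

Let $R(x)=\sum_t x^{e(t)}$, the sum running over finite unlabeled rooted trees. Its radius of convergence is $\alpha$, and $\alpha R(\alpha)=1$ \cite{Otter48}. Ganassali, Massouli\'e and Semerjian \cite{GMS24} proved that
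\begin{equation}\label{eq:GMS}
\E_{\sQ}[L_r^2]=\sum_{t\text{ of depth at most }r}s^{2e(t)}.
\end{equation}
For $s<\sqrt\alpha$ the martingale $L_r$ therefore converges in $L^2(\sQ)$ to $L=\mathrm d\sP/\mathrm d\sQ$, and $\E_\sQ[L^2]=R(s^2)$. Define
\[
\kappa(\gamma)=\lambda^\gamma s^2\,\E_{\sQ}\big[L^{2-\gamma}\big],\qquad \gamma_*=\sup\{\gamma\in[0,1]:\kappa(\gamma)<1\}.
\]
The function $\kappa$ is continuous and log-convex on $[0,1]$, with $\kappa(0)=s^2R(s^2)<1$ and $\kappa(1)=\lambda s^2$. So $\gamma_*$ is the unique root of $\kappa=1$ if $\lambda s^2>1$, and $\gamma_*=1$ otherwise.

\begin{thm}[Degree threshold, informal]\label{thm:main}
Assume \eqref{eq:hard}.
\begin{enumerate}
\item[(1)] If $\gamma_*<\gamma<1$, then thresholding a polynomial of degree at most $n^\gamma$ distinguishes $\Pb$ from $\Qb$ with vanishing error, in time $\exp(n^\gamma)$. The degree-$n^\gamma$ likelihood ratio is unbounded after conditioning $\Pb$ on any event of probability bounded away from zero.
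\item[(2)] If $\gamma<\gamma_*$, then the degree-$n^\gamma$ likelihood ratio is bounded after conditioning $\Pb$ on a suitable such event. In particular, no polynomial of degree at most $n^\gamma$ strongly separates $\Pb$ and $\Qb$.
\end{enumerate}
\end{thm}

Theorems~\ref{thm:upper} and~\ref{thm:lower} are the precise statements.

\begin{remark}
The exponent does not depend on $k$ or $\epsilon$: below the Kesten--Stigum threshold, the communities do not lower it. For $\lambda s^2\le1$ the lower bound reaches degree $n^{1-o(1)}$. For $\lambda s^2>1$, the inequalities $1\le\E_\sQ[L^{2-\gamma}]\le R(s^2)^{1-\gamma}$ give
\[
\frac{\log\big(1/(s^2R(s^2))\big)}{\log\big(\lambda/R(s^2)\big)}\le\gamma_*\le\frac{\log(1/s^2)}{\log\lambda}.
\]
For example, $0.462\le\gamma_*\le0.466$ when $\lambda=1000$ and $s=0.2$.
\end{remark}

\begin{remark}
Apart from $w$ being positive and symmetric, the proofs use only that for independent labels
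\begin{equation}\label{eq:w}
\begin{gathered}
\E[w(\sigma_1,\sigma_2)\mid\sigma_1]=1,\qquad
\Big|\E\Big[\prod_{i=1}^\ell(w(\sigma_{i-1},\sigma_i)-1)\,\Big|\,\sigma_0,\sigma_\ell\Big]\Big|\le C\epsilon^\ell,\\
\E\prod_{i\in\mathbb Z/\ell\mathbb Z}w(\sigma_{i-1},\sigma_i)\le k .
\end{gathered}
\end{equation}
So the theorem holds for every $k$-block model with positive connection rates and equal expected degrees. This includes unequal community sizes and disassortative models. There $\epsilon$ is the largest modulus of a nontrivial eigenvalue of the label transition matrix.
\end{remark}

\begin{remark}
Three points are left open. The polynomial in Part (1) is small under $\Qb$ and large under $\Pb$, but we do not show that it concentrates under $\Pb$; the threshold is thus sharp for the conditional likelihood ratio and for upper separation (Definition~\ref{def:sep}), while for strong separation we prove only the lower bound. We do not treat the boundary of \eqref{eq:hard}. We also do not determine when detection is information-theoretically possible for $\lambda s^2\le1$.
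\end{remark}

\subsection{Backgrounds and related works}

\textbf{Correlated random graphs.} For correlated \ER graphs, Mao, Wu, Xu and Yu \cite{MWXY24} detect above $\sqrt\alpha$ by counting trees. At constant degree, Feng \cite{Feng25} showed that the information-theoretic threshold is $\min\{\sqrt\alpha,\lambda^{-1/2}\}$, building on \cite{WXY23,DD23}. Mossel and Xu \cite{MX20} obtained subexponential matching algorithms at diverging degree by enumerating seeds. Our test enumerates seeds as well.

\textbf{Correlated stochastic block models.} The closest work is \cite{CDGL24}, whose $n^{o(1)}$ is, to our knowledge, the best earlier degree bound for this problem. Li \cite{Li25} deduced from it conditional hardness of partial matching and of testing against independent block models. The latter problem is studied above the Kesten--Stigum threshold in \cite{CDGL25}.

\textbf{Low-degree tests.} See \cite{KWB22} for the framework and \cite{BAH22} for strong separation and conditional low-degree bounds. For a single block model below the Kesten--Stigum threshold, hardness is known up to degree $o(n/\log n)$ \cite{BBKMW21}. Ding, Du and Li \cite{DDL23} introduced, for correlated graphs, the conditioning on the absence of dense subgraphs and the use of submodularity, and \cite{CDGL24} added the exclusion of short cycles. We use all three ideas. The tree polynomials in Lemma~\ref{lem:tree} are, up to normalization, those of \cite{GMS24}.

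\subsection{Our contributions}

\noindent(i) The events in \cite{DDL23,CDGL24} constrain only the parent graph. Ours gives each short path of the intersection graph a cost, read off from the trees hanging from it in both $A$ and $B$, and forbids subgraphs whose cost is small compared with their excess. This is how the fractional moment of $L$ enters.

\medskip\noindent(ii) Such an event destroys the cancellations on which low-degree calculations rest. We expand each Fourier coefficient over diagrams and sum all pendant trees exactly. What remains is a skeleton made of paths, in which the branchings and changes of type, taken together, cost a power of $n$ each.

\medskip\noindent(iii) The matching test uses only those long paths whose pendant trees look as if drawn from the tilted law proportional to $L^{2-\gamma}\sQ$.

\subsection{Notations}

Put $p=d/n$. For a graph $H$, let $v(H)$, $e(H)$ and $\tc(H)$ be its numbers of vertices, edges and tree components. Put
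\[
\tau(H)=e(H)-v(H),\qquad \nu(H)=\tau(H)+\tc(H)=\max_{H'\subset H}\tau(H').
\]
We identify an edge set with the graph it spans. The function $\nu$ is increasing. It is supermodular, because $\tau$ is modular on subgraphs. The \emph{ball} of radius $r$ about a vertex consists of the edges having an endpoint at distance less than $r$ from it.

A sum $\sum^*$ runs over isomorphism classes, each weighted by one over its number of automorphisms. Automorphisms must fix any substructure that is given in advance. By the orbit--stabilizer theorem, such sums may be taken in stages.

Let $X$ be the colored graph on $[n]$ in which the pair $ij$ has state $\cc$, $\ca$, $\cb$ or $\mathsf 0$ (no edge) according as $(A_{ij},B_{\pi_*(i)\pi_*(j)})$ equals $(1,1)$, $(1,0)$, $(0,1)$ or $(0,0)$. It is independent of $\pi_*$.

Constants $C$ do not depend on $n$ and may change from line to line. We write $(n)_v=n(n-1)\cdots(n-v+1)$, and $n^{-\omega(D)}$ for a quantity that is eventually below $n^{-CD}$ for every $C$.

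\subsection{Organization of this paper}

Section~\ref{sec:frame} states the results formally. Section~\ref{sec:upper} constructs the test, and Section~\ref{sec:lower} proves the lower bound. Four lemmas from Section~\ref{sec:lower} are proved in the appendix.

\section{The low-degree polynomial framework}\label{sec:frame}

For graphs $S_A,S_B$ on $[n]$ without isolated vertices, let
\[
\phi_{S_A,S_B}=\prod_{e\in S_A}\frac{A_e-p}{\sqrt{p(1-p)}}\prod_{e\in S_B}\frac{B_e-p}{\sqrt{p(1-p)}}.
\]
These polynomials form an orthonormal basis under $\Qb$. The norm of the degree-$D$ likelihood ratio of a law $\Pb'$ is
\[
\Adv_{\le D}(\Pb')=\sup_{\deg f\le D}\frac{\E_{\Pb'}[f]}{\sqrt{\E_\Qb[f^2]}}=\Big(\sum_{e(S_A)+e(S_B)\le D}\E_{\Pb'}[\phi_{S_A,S_B}]^2\Big)^{1/2}.
\]

\begin{defn}\label{def:sep}
A sequence of polynomials $f$ \emph{strongly separates} $\Pb$ and $\Qb$ if $\operatorname{Var}_\Pb f+\operatorname{Var}_\Qb f=o((\E_\Pb f-\E_\Qb f)^2)$. It \emph{upper separates} them if $\E_\Qb[f^2]\to0$ and $\E_\Pb[(1-f)_+]\to0$.
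\end{defn}

If $f$ strongly separates, then $(f-\E_\Qb f)/(\E_\Pb f-\E_\Qb f)$ upper separates. If $f$ upper separates, then the test $f\ge1/2$ has vanishing errors.

\begin{thm}\label{thm:upper}
Let $s<\sqrt\alpha$ and $\gamma_*<\gamma<1$. For large $n$ there is a polynomial $f$ of degree at most $n^\gamma$, nonnegative on all pairs of graphs and computable in time $\exp(n^\gamma)$, such that $\E_\Qb[f^2]\to0$ and $\Pb(f\ge1)\to1$.
\end{thm}

\begin{thm}\label{thm:lower}
Assume \eqref{eq:hard} and let $\gamma<\gamma_*$. There are events $\mathcal E_n$, on a probability space carrying $(A,B)\sim\Pb$, such that $\liminf\Pb(\mathcal E_n)>0$ and $\Adv_{\le n^\gamma}(\Pb(\cdot\mid\mathcal E_n))=O(1)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $f$ upper separates and that $\liminf\Pb(\mathcal E_n)>0$. Then $\E[f\mid\mathcal E_n]\ge1-o(1)$, so $\Adv_{\le\deg f}(\Pb(\cdot\mid\mathcal E_n))\to\infty$. The polynomial in Theorem~\ref{thm:upper} upper separates, which gives Part (1). Theorem~\ref{thm:lower} rules out upper separation, and hence strong separation, which gives Part (2).
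\end{proof}

In particular, if \eqref{eq:hard} holds and $\lambda s^2>1$, the least degree that achieves upper separation is $n^{\gamma_*+o(1)}$.

\section{Correlation detection via counting decorated paths}\label{sec:upper}

Fix $\gamma\in(\gamma_*,1)$, so that $\kappa(\gamma)>1$. We construct $f$ with degree $O(n^\gamma\log^3n)$ and running time $\exp(O(n^\gamma\log^2n))$. Applying the construction to a slightly smaller $\gamma$ proves Theorem~\ref{thm:upper}. In this section $\sP$ and $\sQ$ also denote the laws of i.i.d.\ sequences of tree pairs cut at depth $r$.

\begin{lemma}\label{lem:block}
There are integers $b>r\ge1$, reals $\varrho>1$ and $0<\delta<\min\{\gamma,1-\gamma\}$, and a finite set $\mathcal A$ of pairs $(x,y)$ of $(b-r)$-tuples of rooted trees of depth at most $r$, such that for all $x,y$,
\[
c^b\sP(\mathcal A)\ge\varrho^{1-\gamma+3\delta},\qquad d^{2b}\sQ(\mathcal A)\le\varrho^{2-\gamma-\delta},\qquad d^b\max\{\sQ(\mathcal A\mid x),\sQ(\mathcal A\mid y)\}\le\varrho^{1-\delta}.
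\]
\end{lemma}

\begin{proof}
Choose $r$ and a finite set $\mathcal F$ of tree pairs with $L_r>0$ such that $\varphi(u)=\log(\lambda^us^2\E_\sQ[L_r^{2-u};\mathcal F])$ is positive at $u=\gamma$. Since $\varphi$ is convex and $\varphi(0)<0$, also $\varphi'(\gamma)>0$. Let $\widetilde\sP$ be the law on $\mathcal F$ proportional to $L_r^{2-\gamma}\sQ$. Direct computation gives
\[
\log c-\mathrm{KL}(\widetilde\sP\|\sP)=\varphi(\gamma)+(1-\gamma)\varphi'(\gamma),\qquad
\log d^2-\mathrm{KL}(\widetilde\sP\|\sQ)=\varphi(\gamma)+(2-\gamma)\varphi'(\gamma).
\]
Let $\mathcal A$ consist of all rearrangements of a sequence of $b-r$ pairs from $\mathcal F$ whose empirical law tends to $\widetilde\sP$ as $b\to\infty$. Put $\log\varrho=b(\varphi(\gamma)+\varphi'(\gamma))$. By Stirling's formula, the first two inequalities hold for small $\delta$ and large $b$.

Let $\mathcal A_1$ be the projection of $\mathcal A$ on the first coordinate. By symmetry, $\sQ(\mathcal A\mid x)=\sQ(\mathcal A)/\sQ(\mathcal A_1)$ for $x\in\mathcal A_1$. Also $\sQ(\mathcal A_1)=\sP(\mathcal A_1)\ge\sP(\mathcal A)$. As $c\le d$, the third inequality follows from the first two. The same argument applies to $y$.
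\end{proof}

Put $M=\lceil n^\gamma\rceil$, $t=\lceil6/\delta\rceil$, $h=\lfloor\log n/(2\log\varrho)\rfloor$ and $\ell=2hb+3$. Read a path of length $\ell$ as an edge, $h$ \emph{blocks} of $b$ edges, a middle edge, $h$ more blocks, and a last edge. List the vertices of a block as $v_0,\dots,v_b$, going towards the middle. For $1\le i\le b-r$, the \emph{decoration} of $v_i$ is its ball of radius $r$ after the two path edges at $v_i$ are removed. The tuple of these decorations is the \emph{signature} of the block.

\begin{defn}
A \emph{witness} consists of distinct \emph{seeds} $u_1,\dots,u_M$ in $A$, distinct seeds $u_1',\dots,u_M'$ in $B$, and a set of $tM$ links. A \emph{link} is a pair of paths of length $\ell$, from $u_i$ to $u_j$ in $A$ and from $u_i'$ to $u_j'$ in $B$ for some $i<j$, such that the signatures of corresponding blocks form a pair in $\mathcal A$. Each index lies in at most $3t$ links. In each graph, the seeds, the interiors of the paths, and the decorations with their centers removed are pairwise vertex-disjoint.
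\end{defn}

Let $Z$ be the number of witnesses.

\subsection{Existence of a witness}

\begin{lemma}\label{lem:exist}
$\Pb(Z\ge1)\to1$.
\end{lemma}

\begin{proof}
Condition on labels with typical community sizes. We explore $X$ and discover only $o(n)$ vertices in all.

To \emph{grow} a vertex $v$, reveal its depth-$b$ neighborhood by breadth-first search among unrevealed pairs. Abort if more than $\Delta$ edges appear, or if an edge leads to a vertex already discovered. If the pairs joining $v$ to undiscovered vertices are unrevealed, then given the past, the outcome is within $o(1)$ in total variation of the same procedure applied to $T$.

The \emph{offspring} of $v$ are the ends $v_b$ of the $\cc$-paths $v=v_0,\dots,v_b$ whose signatures in $A$ and $B$ form a pair in $\mathcal A$. An aborted search gives no offspring. In $T$, without aborting, the mean number of offspring is $c^b\sP(\mathcal A)$ by the Mecke formula. For a large constant $\Delta$, the number of offspring therefore conditionally dominates a fixed bounded variable of mean at least $\varrho^{1-\gamma+2\delta}$.

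A \emph{fan} is obtained by growing $h$ generations, keeping at most $F=\lceil n^{(1-\gamma+\delta)/2}\rceil$ vertices of each. Call it \emph{full} if the last generation has $F$ vertices. Since $\varrho^{h(1-\gamma+2\delta)}\gg F$, the second moment method shows that some generation reaches size $F$ with probability bounded below. By Chebyshev's inequality, a generation of size $F$ is followed by another with probability $1-O(1/F)$. So a fan is full with probability bounded below.

Take an undiscovered vertex. With conditional probability bounded below, it has exactly $3t$ neighbors, all undiscovered and joined to it by $\cc$-edges, and each of them starts a full fan. Stop the trial as soon as this fails. With high probability $CM$ trials give $M$ successes, which we take as seeds. The number of discovered vertices is $O(MF\log n)=o(n)$.

The pairs between last generations are still unrevealed. So two fans of different seeds are joined there by a $\cc$-edge with probability $\Omega(n^\delta/M)$, independently over pairs of fans. With probability at least $1-2^{3tM}e^{-\Omega(n^\delta M)}$, every set of $tM$ fans contains a joined pair. A maximal matching of the $3tM$ fans then has at least $tM$ pairs. The corresponding lines of descent, taken in $A$ and carried to $B$ by $\pi_*$, form a witness.
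\end{proof}

\subsection{Estimation of the second moment}

A \emph{potential witness} $W$ specifies labeled seeds, paths and decorations. It occurs when $O(M\log n)$ prescribed edges are present and $O(M\log n)$ prescribed vertices have no other edges.

\begin{lemma}\label{lem:second}
$\E_\Qb[Z^2]\le n^{-M}$ for large $n$.
\end{lemma}

\begin{proof}
Let $W$ be empty or a potential witness, and condition on its occurrence. Fix the seeds of another witness, in at most $n^{2M}$ ways. Call a block \emph{old} if all its edges are in $W$, \emph{new} if it has no vertex in $W$, and \emph{mixed} otherwise.

Give a pair of paths that is a candidate for a link the following weight. There is a factor $p$ for each edge outside $W$. A pair of corresponding blocks contributes $(1+o(1))\sQ(\mathcal A)$ if both are new, $(1+o(1))\varrho^{1-\delta}d^{-b}$ if one is new and one is old, and $1$ otherwise.

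The probability that $tM$ given candidates form a witness is at most the product of their weights. To see this, condition on their edges. Reveal the decorations of the old blocks and then those of the new blocks, stopping if one is too large or violates disjointness. At each step only $o(n)$ vertices have been exposed. So a new decoration equals a given tree with probability at most its Galton--Watson probability plus $o(1)$, and Lemma~\ref{lem:block} gives the claim. If $\mu$ bounds the total weight of all candidates for every choice of seeds, then
\begin{equation}\label{eq:cond}
\E_\Qb[Z\mid W]\le n^{2M}\mu^{tM}/(tM)!\,.
\end{equation}

To bound $\mu$, cut each path into stretches inside $W$ and \emph{excursions}, whose edges and interior vertices lie outside $W$. The graphs of $W$ have bounded degrees, and from any vertex they contain $O(\ell)$ paths of length at most $\ell$. Consider the paths with given ends, $a\ge1$ excursions, and $\ell'$ edges outside $W$. For each choice of the stretches and of the excursion lengths there are at most $n^{\ell'-a}$ such paths. There are at most $M^{a-1}(\log n)^{Ca}$ such choices. At most $4a$ blocks are mixed, and they cost a constant factor each. Summing over $a$, a path with an excursion thus contributes $n^{-1+o(1)}$, times a factor $d$ for each edge of a new block.

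We now combine the factors $d$ with the block factors. A pair of blocks, neither of them mixed, contributes at most $(1+o(1))\varrho^{2-\gamma-\delta}$. It contributes at most $(1+o(1))\varrho^{1-\delta}$ if one of them is old. Since $\varrho^{2h}\le n$, the total weights are as follows.
\begin{itemize}
\item Candidates in which both paths have excursions: $M^2n^{-2}n^{2-\gamma-\delta+o(1)}=Mn^{-\delta+o(1)}$.
\item Candidates with exactly one path inside $W$: that path has $O(M\ell)$ choices and determines $i,j$, so the weight is at most $Mn^{-1}n^{1-\delta+o(1)}$.
\item Candidates with both paths inside $W$: $O(M\ell^2)$.
\end{itemize}
So we may take $\mu=Mn^{o(1)}$ in general, and $\mu=Mn^{-\delta+o(1)}$ when $W$ is empty. Apply \eqref{eq:cond} twice and use $(tM)!\ge M^{tM}$. This gives $\E_\Qb[Z^2]\le n^{4M-\delta tM+o(M)}\le n^{-M}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
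For a potential witness $W$, let $I_W$ be the product of the indicators of its prescribed edges. Let $N_W$ be the number of other edges at its prescribed vertices. Then $Z=\sum_WI_W\mathbf 1_{N_W=0}$, a sum of $\exp(O(M\log^2n))$ terms. With $H=\lceil M\log^3n\rceil$, set
\[
f=\sum_WI_W\prod_{i=1}^{2H}\Big(1-\frac{N_W}{i}\Big).
\]
The product equals $\mathbf 1_{N_W=0}$ when $N_W\le2H$, and lies in $[0,2^{N_W}]$ otherwise. Hence $f\ge Z\ge0$, and $\Pb(f\ge1)\to1$ by Lemma~\ref{lem:exist}.

Under $\Qb$, $N_W$ is binomial with mean $O(M\log n)$. So
\[
\E_\Qb[4^{N_W};N_W>2H]\le4^{-H}\E_\Qb[8^{N_W}]\le4^{-H}e^{O(M\log n)}.
\]
The triangle inequality gives $\|f-Z\|_{L^2(\Qb)}\to0$, and Lemma~\ref{lem:second} gives $\E_\Qb[f^2]\to0$. The degree and the running time are as announced.
\end{proof}

\section{Low-degree hardness for the detection problem}\label{sec:lower}

Assume \eqref{eq:hard}. Fix $\gamma\in(0,1)$ with $\kappa(\gamma)<1$, and fix $\delta\in(0,\gamma/2)$. Put
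\[
\theta=1-\gamma,\qquad D=\lfloor n^{\gamma-2\delta}\rfloor,\qquad D_1=D\lceil\log^2n\rceil,\qquad D_2=D_1\lceil\log^2n\rceil.
\]
The constants $r,b,\Delta$ below are unrelated to those of Section~\ref{sec:upper}.

\subsection{Truncation on admissible graphs}

Write $L(T)=L(T^A,T^B)$. For $\beta(T)=\log(\lambda/L(T))$, the left sides of
\begin{equation}\label{eq:beta}
c\,\E\big[e^{-\theta\beta(T)}\big]<1,\qquad s^2\,\E\big[L(T)e^{\gamma\beta(T)}\big]<1
\end{equation}
both equal $\kappa(\gamma)$. Clip $\beta$ to a large interval, and then approximate it by a function of finitely many generations. By dominated convergence, \eqref{eq:beta} holds for some bounded function $\beta$ of rooted colored graphs that depends only on the ball of radius $r$ and is constant on balls with more than $\Delta$ edges. Fix this $\beta$.

Recall that $s^2\E[L(T)]=\kappa(0)<1$. Fix an even $b$ with $\kappa(0)^b+(s^2\E[L(T)e^{\gamma\beta(T)}])^b<1$. For independent copies $T_i$ of $T$, let
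\[
\Sigma_\ell=\sum_{i=1}^{\ell-b}\frac1b\big(\beta(T_i)+\dots+\beta(T_{i+b-1})\big)_+ .
\]
There is $\rho\in(d\epsilon^2,1)$ such that for all $\ell$,
\begin{equation}\label{eq:mom}
c^\ell\,\E\big[e^{-\theta\Sigma_\ell}\big]\le C\rho^\ell,\qquad s^{2\ell}\,\E\Big[e^{\gamma\Sigma_\ell}\prod_{i<\ell}L(T_i)\Big]\le C\rho^\ell.
\end{equation}
The first bound follows from $\Sigma_\ell\ge\sum_{i<\ell}\beta(T_i)-C$. For the second, $\Sigma_\ell$ is the average of $b$ sums over disjoint windows, one for each residue of $i$ modulo $b$. Apply Jensen's inequality to this average, and use $e^{\gamma x_+}\le1+e^{\gamma x}$ on each window. Finally, fix $N\ge3$ with $s^2k^{2/N}<\alpha$.

\begin{defn}
Let $Y$ be a colored graph. The \emph{charge} of a $\cc$-path $v_0,\dots,v_{b+1}$ is $\frac1b(\beta_1+\dots+\beta_b)_+$, where $\beta_i$ is the value of $\beta$ on $Y-v_{i-1}v_i-v_iv_{i+1}$ rooted at $v_i$.

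For a set $J$ of $\cc$-edges and $e\in J$, let $\cost(e,J)$ be the largest charge of such a path in $J$ with middle edge $e$, or $0$ if there is none. Put $\cost(J)=\sum_{e\in J}\cost(e,J)$.

The set $J$ is \emph{bad} if it is a cycle of length at most $N$, or if $|J|\le D$ and $\cost(J)<\nu(J)\log n$. The graph $Y$ is \emph{admissible} if it has no bad set. Let $g(Y)$ be the indicator of admissibility.
\end{defn}

The quantity $\cost(e,J)$ is nonnegative and increasing in $J$. Hence an inclusion-minimal bad set has no leaf, and it has no component that is a cycle of length greater than $N$. For a function $G$ of colored graphs, put
\[
\mathcal W_m(G)=\sum_{e(S_A)+e(S_B)=m}\E\big[G(X)\phi_{S_A,S_B}\big]^2 .
\]

\begin{proposition}\label{prop:main}
We have $\liminf\E[g(X)]>0$. For every $\eta\in(0,1)$ and all large $n$, $\mathcal W_m(g)\le C_\eta e^{3\eta m}$ for all $m\le D$.
\end{proposition}

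\begin{lemma}\label{lem:cont}
For fixed $\lambda$ and $\gamma\in(0,1)$, $\kappa(\gamma)$ is continuous in $s\in(0,\sqrt\alpha)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Given $\gamma_0<\gamma_*$, choose $\gamma$ and $\delta$ as above with $\gamma_0<\gamma-2\delta$. By Lemma~\ref{lem:cont}, there is $s_1>s$ for which \eqref{eq:hard} and $\kappa(\gamma)<1$ still hold.

Generate $(A,B)$ from the model with parameter $s_1$ by keeping each edge of each graph independently with probability $s/s_1$. Let $\mathcal E_n$ be the event that the colored graph of the $s_1$-model is admissible. Averaging over the thinning turns $\phi_{S_A,S_B}$ into the corresponding basis element of the $s_1$-model, times a factor of at most $(s/s_1)^{m/2}$, where $m$ is its degree. By Proposition~\ref{prop:main} for the $s_1$-model,
\[
\Adv_{\le D}(\Pb(\cdot\mid\mathcal E_n))^2\le\Pb(\mathcal E_n)^{-2}\sum_{m\le D}(s/s_1)^mC_\eta e^{3\eta m}.
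\]
This is bounded when $\eta$ is small.
\end{proof}

To prove the proposition we truncate the inclusion--exclusion formula for $g$. Let $a_Y(J)=\sum(-1)^{|\mathcal B|}$, the sum running over all families $\mathcal B$ of minimal bad sets of $Y$ with union $J$. Then $\sum_{J'\subset J}a_Y(J')$ is the indicator that $J$ contains no bad set. So if $J$ is cut into $q$ parts and every minimal bad set in $J$ is a union of parts, M\"obius inversion gives $|a_Y(J)|\le2^q$. Define
\[
G_1(Y)=\sum_{|J|\le D_1}a_Y(J),\qquad G_2(Y)=\sum_{D_1-D<|J|\le D_1}|a_Y(J)|,
\]
and let $G_3(Y)$ count the minimal bad sets with $\nu\ge1$. We claim that
\begin{equation}\label{eq:bonf}
|g-G_1|\le G_2 .
\end{equation}
If $Y$ is admissible, then $g=G_1=1$. Otherwise fix a minimal bad set $J_0$. Adding or removing $J_0$ cancels all families whose union $J$ satisfies $|J\cup J_0|\le D_1$. The remaining $J$ have $|J|>D_1-D$, which proves \eqref{eq:bonf}.

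From now on $G$ is one of $G_1,G_2,G_3$. Each is a sum over sets $J$ with $|J|\le D_1$, and the term of $J$ is determined by the minimal bad sets inside $J$.

\subsection{Reduction to skeletons}

\paragraph{Diagrams.} Write $[\cdot]$ for point masses on the four states. Put $\mu_A=s[\cc]+(1-s)[\ca]$ and $\mu_B=s[\cc]+(1-s)[\cb]$. For a pair $e=ij$ with $w=w(\sigma_i,\sigma_j)$, define
\begin{gather*}
\fm_\emptyset=w\big(c[\cc]+(d-c)([\ca]+[\cb])-(2d-c)[\mathsf 0]\big),\\
\fm_A=d(w\mu_A-[\mathsf 0]),\qquad \fm_B=d(w\mu_B-[\mathsf 0]),\qquad \fm_{AB}=cw[\cc].
\end{gather*}
Given the labels, $X_e$ has law $[\mathsf 0]+\fm_\emptyset/n$. Multiplying this law by $A_e-p$, by $B_{\pi_*(e)}-p$, or by both gives $\frac1n(\fm_{\mathsf t}+\frac1n\fm'_{\mathsf t})$ with $\mathsf t=A$, $B$ or $AB$ respectively, where
\[
\fm'_A=\fm'_B=-d\,\fm_\emptyset,\qquad \fm'_{AB}=d^2\big([\mathsf 0]+\fm_\emptyset/n-w\mu_A-w\mu_B\big).
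\]
All these measures are bounded and affine in $w$. At $w=1$, those with $\mathsf t\ne AB$ have total mass zero.

Let $z_j$ be the sum of $(-1/n)^{j-\#\text{cycles}}$ over the derangements of $[j]$, with $z_0=1$. The sum of $x^{v-\#\text{cycles}}$ over all permutations of $[v]$ is $\prod_{i<v}(1+ix)$, and a derangement of $[j]$ has at most $j/2$ cycles. Hence
\begin{equation}\label{eq:z}
\frac{(n)_v}{n^v}=\sum_j\binom vjz_j,\qquad \sum_j\binom vj|z_j|\le\Big(1+\frac vn\Big)^v,\qquad z_j^2\le\Big(\frac{4j}n\Big)^j\ \text{ for }j\le n.
\end{equation}

Fix $S_A,S_B$ with $m\le D$ edges in total. A \emph{diagram} is a finite simple graph $\Gamma$ without isolated vertices, together with embeddings of $S_A$ and $S_B$ and a set of \emph{marks}. Any vertex, and any edge of the two embedded copies, may be marked. A vertex or edge has \emph{type} $AB$, $A$, $B$ or $\emptyset$ according to which copies contain it. We call type $\emptyset$ \emph{hidden}.

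An edge $e$ of type $\mathsf t$ carries the measure $\fm_e=\fm_{\mathsf t}$, or $\fm_e=\fm'_{\mathsf t}/n$ if it is marked. For an assignment $\chi$ of states to the edges, let $\Gamma_\chi$ be the resulting colored graph. If $\Gamma$ has $j$ marked vertices, put
\[
\Phi(\Gamma)=z_j\,\E_\sigma\int G(\Gamma_\chi)\prod_e\fm_e(\mathrm d\chi_e).
\]
Expand the product of the laws of all pairs, and average over $\pi_*$. A given $\Gamma$ has $(n)_{v(\Gamma)}/(n)_{v(S_A)}$ embeddings in $[n]$ that extend $S_A$. Each agrees with $\pi_*$ on $S_B$ with probability $1/(n)_{v(S_B)}$. Using \eqref{eq:z}, we get
\begin{equation}\label{eq:expand}
\E\big[G(X)\phi_{S_A,S_B}\big]=\frac{(p(1-p))^{-m/2}}{(n)_{v(S_A)}(n)_{v(S_B)}}\ssum_\Gamma n^{-\tau(\Gamma)}\Phi(\Gamma).
\end{equation}
The next lemma shows that this sum converges absolutely.

\begin{lemma}\label{lem:tail}
For large $n$, $\sum^*_{e(\Gamma)>D_2}n^{-\tau(\Gamma)}|\Phi(\Gamma)|\le e^{-D_2}$.
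\end{lemma}

\paragraph{Skeletons.} A component of $\Gamma$ is \emph{free} if it has no marks and is either a tree, or unicyclic with a cycle of type $AB$ and length greater than $N$. A leaf is \emph{removable} if neither it nor its edge is marked and the two have the same type. Delete the free components, and then delete removable leaves until none is left. The resulting typed and marked graph $K$ is the \emph{skeleton} of $\Gamma$. It does not depend on the order of deletion.

The function $G$ ignores the states in any component that is free or is a tree. By \eqref{eq:w}, averaging the labels from the leaves inwards replaces $w$ by $1$ off the cycle. So $\Phi(\Gamma)=0$ unless such components are entirely of type $AB$. We may therefore assume that the free components of $\Gamma$, and the tree components of $K$, are entirely of type $AB$. Every tree component of $K$ carries a mark.

Let $K_A$ be the subgraph of $K$ formed by the vertices and edges of types $A$ and $AB$. Define $K_B$ likewise, and put $K_\cap=K_A\cap K_B$ and $K_\cup=K_A\cup K_B$.

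A vertex of $K$ is \emph{ordinary} if it is unmarked and has exactly two edges, both unmarked and of its own type. A component consisting of ordinary vertices is a \emph{plain cycle}, and we choose one base vertex on it. The base vertices and the non-ordinary vertices are \emph{special}. They cut $K$ into paths, possibly closed, called \emph{segments}. Each segment has a single type. We use the following parameters.
\begin{itemize}
\item $q$ is the number of special vertices plus the number of segments.
\item $\mk$ is the number of marks, and $e_\emptyset$ is the number of hidden edges.
\item $u'$ and $u$ count the plain cycles of type $AB$ and of the other types.
\item $j_0$ is the number of components of $K_\cap$ that contain a cycle.
\item $\xi=2\nu(K)-\nu(K_\cup)\ge\nu(K)$ and $\zeta=\tc(K_\cup)+\tc(K_\cap)-2\tc(K)\ge0$.
\item $K!$ is the product of $\deg(v)!$ over the special vertices.
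\end{itemize}

A \emph{placement} of $K$ is a pair of embeddings $K_A\to S_A$ and $K_B\to S_B$ of the following form. The graph $S_A$ consists of $K_A$, a rooted tree $t_v$ hanging at each vertex $v$ of $K_A$, and further components forming a graph $F_A$. The same holds for $S_B$, with trees $t'_v$ and a graph $F_B$. We take $t_v$ trivial for $v\notin K_A$, and $t'_v$ trivial for $v\notin K_B$. Every diagram induces a placement of its skeleton.

\begin{lemma}\label{lem:count}
The following hold.
\begin{enumerate}
\item[(i)] Every skeleton satisfies $q\le C(\xi+\zeta+\mk+u+u')$.
\item[(ii)] We have $\sum^*_K\rho^{e(K)/2}K!\le C^qq^\tau/i!$, the sum running over skeletons with given $q$ and $\tau(K)=\tau$ that contain $i$ vertex-disjoint cycles.
\item[(iii)] Let $\varpi(K)=(\eta/C_0)^{2q}q^{\tau(K)-\xi-\zeta-j_0}\rho^{e_\emptyset}/K!$ with a large constant $C_0$, and let $\varpi=1$ for the empty skeleton. For fixed $S_A,S_B$, the starred sum of $\varpi(K)$ over all placed skeletons is at most $2e^{2\eta m}$.
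\end{enumerate}
\end{lemma}

Next we sum over the trees that were pruned. A \emph{regular tree over $(t,t')$} is an unmarked rooted tree with embeddings of the rooted trees $t$ and $t'$ that send roots to the root. Types are defined as for diagrams. Write $\bar\fm_e$ for $\fm_e$ at $w=1$. A function of a colored tree is understood as a function of its root component.

\begin{lemma}\label{lem:tree}
There are functions $\psi_t$, indexed by finite rooted trees and equal to $1$ for the trivial tree, such that the $\psi_t/\sqrt{\operatorname{Aut}(t)}$ are orthonormal under the law of $T^A$. For every bounded function $h$ of finitely many generations,
\[
d^{-(e(t)+e(t'))/2}\ssum_{U\text{ regular over }(t,t')}\int h(U_\chi)\prod_e\bar\fm_e(\mathrm d\chi_e)=\E\big[h(T)\psi_t(T^A)\psi_{t'}(T^B)\big].
\]
\end{lemma}

Attach an independent copy $T_v$ of $T$ at every vertex of $K$, and denote the result by $K_\chi+\mathbf T$. If $K$ has $j$ marked vertices, put
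\[
h_K(\mathbf T)=z_j\,d^{-(e(K_A)+e(K_B))/2}\,\E_\sigma\int G(K_\chi+\mathbf T)\prod_{e\in K}\fm_e(\mathrm d\chi_e).
\]
Let $\bar h_K$ be its conditional expectation given $(T_v)_{v\in K_\cup}$, and define
\[
\mathcal N(K)=\E\Big[\bar h_K^2\prod_{v\in K_\cap}L(T_v)\Big].
\]

\begin{proposition}\label{prop:reduce}
For large $n$ and all $m\le D$,
\begin{equation}\label{eq:reduce}
\mathcal W_m(G)\le n^{-\omega(D)}+Ce^{3\eta m}\ssum_Kn^{\nu(K_\cap)-\xi-\zeta}\,\frac{\mathcal N(K)}{\varpi(K)},
\end{equation}
where $K$ ranges over skeletons with $e(K)\le D_2$, $e(K_\cup)\le m$ and $v(K_\cup)\le2m$.
\end{proposition}

\begin{proof}
There are $n^{O(D)}$ pairs $(S_A,S_B)$. By Lemma~\ref{lem:tail}, we may drop from \eqref{eq:expand} all diagrams whose skeleton has more than $D_2$ edges, at the price of a factor $2$ and the term $n^{-\omega(D)}$.

Uniformly in $m\le D$, we have $(n)_{v(S_A)}(n)_{v(S_B)}(1-p)^m=n^{v(S_A)+v(S_B)}e^{-o(m)}$. Pass to isomorphism classes of $(S_A,S_B)$. It remains to bound
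\begin{equation}\label{eq:classes}
\ssum_{S_A,S_B}\Big(\ssum_\Gamma d^{-m/2}n^{(\tau(S_A)+\tau(S_B))/2-\tau(\Gamma)}\Phi(\Gamma)\Big)^2 .
\end{equation}
Pendant trees and free components cancel in the exponent of $n$, and
\[
\tau(S_A)+\tau(S_B)-2\tau(\Gamma)=\tau(K_\cup)+\tau(K_\cap)-2\tau(K)=\nu(K_\cap)-\xi-\zeta .
\]

The diagrams inducing a given placement correspond to an isomorphism $F_A\to F_B$ together with a regular tree over $(t_v,t'_v)$ for each $v\in K$. Here every component of $F_A$ must be a tree, or unicyclic with a cycle longer than $N$. The labels on the regular trees average out. Applying Lemma~\ref{lem:tree} at each vertex of $K$, we find that these diagrams contribute
\[
n^{(\nu(K_\cap)-\xi-\zeta)/2}\cdot\#\{F_A\cong F_B\}\,s^{e(F_A)}\omega(F_A)\cdot\E\Big[\bar h_K\prod_{v\in K}\psi_{t_v}(T_v^A)\psi_{t'_v}(T_v^B)\Big]
\]
to the inner sum of \eqref{eq:classes}. The factor $\omega(F_A)$ comes from the labels on the cycles, and $0\le\omega(F_A)\le k^{e(F_A)/N}$ by \eqref{eq:w}.

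Apply Cauchy--Schwarz over placements with the weights $\varpi$, using Lemma~\ref{lem:count}(iii). Then sum first over $F_A,F_B$ and $(t_v,t'_v)$, and last over $K$. All terms are now nonnegative, so we may drop the constraints on the sizes of these trees and components.

The sum over $F_A,F_B$ is at most $\sum_F(s^2k^{2/N})^{e(F)}$, taken over unlabeled graphs without isolated vertices whose components have at most one cycle. This is finite. Indeed $s^2k^{2/N}<\alpha$, and there are at most $C(i+1)^2\alpha^{-i}$ connected such graphs with $i$ edges.

The sum over $(t_v,t'_v)$ is at most $\mathcal N(K)$ by Bessel's inequality. To apply it, use $\sQ$ as the reference law at vertices of type $AB$, and the marginal law of $T^A$ or $T^B$ at vertices of type $A$ or $B$. The expectations above are then the coefficients of $\E[\bar h_K\mid(T_v^A)_{v\in K_A},(T_v^B)_{v\in K_B}]\prod_{v\in K_\cap}L(T_v)$. By Jensen's inequality, its squared norm is at most $\mathcal N(K)$.
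\end{proof}

\subsection{Bounds on skeleton moments}

Fix a skeleton $K$ from \eqref{eq:reduce}. For large $n$ we have $q\le CD_2\le n^{\gamma-\delta}$.

A minimal bad set of $K_\chi+\mathbf T$ has no leaf, so it is a union of segments. In particular $|G(K_\chi+\mathbf T)|\le4^q$. For a segment $P$ with $|P|$ edges, let $\Sigma(P)$ be $\Sigma_{|P|}$ evaluated on the trees at its interior vertices. These variables are independent for different segments. Call $P$ \emph{long} if $|P|>N+2r+b+1$. Given $\mathbf T$, call $P$ \emph{active} if it lies in a minimal bad set of $K_\chi+\mathbf T$ for some $\chi$.

\begin{lemma}\label{lem:active}
Let $H\subset K$ be a union of segments and special vertices. Let $\mathcal D$ be a set of long active segments not in $H$. Then
\[
\sum_{P\in\mathcal D}\Sigma(P)\le(\nu(K)-\nu(H))\log n.
\]
\end{lemma}

\begin{proof}
Choose minimal bad sets $J_1,J_2,\dots$, each for its own $\chi$ and each containing a member of $\mathcal D$, so that together they cover $\mathcal D$. None of them is a short cycle. Put $H_0=H$ and $H_i=H_{i-1}\cup J_i$. We may assume that $J_i\not\subset H_{i-1}$, so that $J_i'=J_i\cap H_{i-1}$ is not bad. Computing costs in the assignment that belongs to $J_i$, we get
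\begin{align*}
\sum_{P\in\mathcal D,\ P\subset J_i\setminus J_i'}\Sigma(P)&\le\sum_{e\in J_i\setminus J_i'}\cost(e,J_i)\le\cost(J_i)-\cost(J_i')\\
&\le(\nu(J_i)-\nu(J_i'))\log n\le(\nu(H_i)-\nu(H_{i-1}))\log n .
\end{align*}
The last step is supermodularity. Now sum over $i$.
\end{proof}

Call $(G,K)$ \emph{tame} if $K_\cap$ is empty, or if $G=G_1$ and $e(K)\le D_1$.

\begin{lemma}\label{lem:N}
If $(G,K)$ is tame, then $\mathcal N(K)=0$ unless $u'=0$, and
\[
\mathcal N(K)\le C^q\,n^{-\delta\,\mk}\,\rho^{e(K)+e_\emptyset}\,n^{\theta\xi-\nu(K_\cap)}.
\]
In general, the same bound holds with an extra factor $n^D$.
\end{lemma}

\begin{proof}
\emph{Step 1: labels.} Condition on the labels of the special vertices, and average over the others. By \eqref{eq:w}, an unmarked segment of length $\ell$ then carries the measure
\[
\begin{cases}
O(1)\,c^\ell[\cc]^{\otimes\ell}&\text{for type }AB,\\
O(1)\,\bar\fm_\emptyset^{\otimes\ell}&\text{for type }\emptyset,\\
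\bar\fm_A^{\otimes\ell}+O((d\epsilon)^\ell)\,\mu_A^{\otimes\ell}&\text{for type }A,
\end{cases}
\]
and similarly for type $B$.

\emph{Step 2: cancellation.} Call an edge of a long segment $P$ \emph{deep} if it is not among its first $r$ or last $r$ edges. Whether a set of segments not containing $P$ is a minimal bad set does not depend on the deep states. A minimal bad set containing $P$ requires all of them to be $\cc$. So $G$ depends on the deep states only through the indicator that all equal $\cc$, and not at all if $P$ is inactive.

The measures $\bar\fm_\emptyset,\bar\fm_A,\bar\fm_B$ have total mass zero and give mass $c$ to $\cc$. Integrating the deep edges against one of them therefore gives $0$ if $P$ is inactive. Otherwise it gives $c^{|P|-2r}$ times a difference of two values of $G$.

Let $\mk_E$ be the number of marked edges, and $j$ the number of marked vertices. Using $c^2/d\le c$ and $d\epsilon^2\le\rho$, we obtain
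\begin{equation}\label{eq:h}
h_K^2\le C^qz_j^2\,n^{-2\mk_E}s^{2e(K_\cap)}\prod_{\substack{P\text{ long}\\\text{type }A\text{ or }B}}\big(c^{|P|}\mathbf 1_{P\text{ active}}+\rho^{|P|}\big)\prod_{\substack{P\text{ long}\\\text{hidden}}}c^{2|P|}\mathbf 1_{P\text{ active}} .
\end{equation}

\emph{Step 3: admissibility.} Suppose that $G=G_1$ and $e(K)\le D_1$. Then $G=g$ on every $K_\chi+\mathbf T$. The set $J$ of unmarked edges of type $AB$ always has color $\cc$, and $|J|\le D$. So $h_K\ne0$ forces $J$ to contain no bad set for some $\chi$. A plain cycle of type $AB$ has length at most $N$, since it is not free. Hence $u'=0$.

Moreover, $\cost(J)\le\sum_{P\subset K_\cap}\Sigma(P)+Cq$ and $\nu(J)\ge\nu(K_\cap)-\mk_E$. In the tame case it follows that
\begin{equation}\label{eq:good}
\mathbf 1_{h_K\ne0}\le C^qn^{\gamma\mk_E-\gamma\nu(K_\cap)}\prod_{P\subset K_\cap}e^{\gamma\Sigma(P)} .
\end{equation}
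Since $\nu(K_\cap)\le D$, this holds trivially in all cases with an extra factor $n^D$.

\emph{Step 4: expectation.} Expand the first product in \eqref{eq:h} into at most $2^q$ terms. Each term requires some set $\mathcal D$ of segments to be active, and $\mathcal D$ includes all long hidden segments. By Lemma~\ref{lem:active} with $H=K_\cap$, the indicator of this requirement is at most $n^{\theta(\nu(K)-\nu(K_\cap))}\prod_{P\in\mathcal D}e^{-\theta\Sigma(P)}$. Multiply by \eqref{eq:good} and apply \eqref{eq:mom} on each segment. A special vertex of $K_\cap$ contributes $\E[L(T)]\le C$. In the tame case this gives
\[
\E\Big[h_K^2\prod_{v\in K_\cap}L(T_v)\Big]\le C^qz_j^2\,n^{-\mk_E}\,\rho^{e(K)}c^{e_\emptyset}\,n^{\theta\nu(K)-\nu(K_\cap)} .
\]

Now apply Lemma~\ref{lem:active} with $H=K_\cup$, and with $\mathcal D$ the set of long hidden segments. Together with \eqref{eq:mom} it gives
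\[
\Pb\big(h_K\ne0\mid(T_v)_{v\in K_\cup}\big)\le C^q(\rho/c)^{e_\emptyset}\,n^{\theta(\nu(K)-\nu(K_\cup))} .
\]
By conditional Cauchy--Schwarz, $\mathcal N(K)$ is at most the product of the last two bounds. Finally, $z_j^2\le4^qn^{-\delta j}$ by \eqref{eq:z}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemma~\ref{lem:N}, a tame term of the sum in \eqref{eq:reduce} is at most
\[
C_\eta^q\,n^{-\gamma\xi-\zeta-\delta\mk}\,q^{\xi+\zeta+j_0-\tau(K)}\,\rho^{e(K)}K! .
\]
Group the skeletons by $q,\xi,\zeta,\mk,u,j_0$ and $\tau(K)$. Each contains $j_0+u$ vertex-disjoint cycles. Use Lemma~\ref{lem:count}(ii), the bound $q^{j_0}/j_0!\le e^q$, and $q\le n^{\gamma-\delta}$. A group then contributes at most
\[
C_\eta^q\Big(\frac q{n^\gamma}\Big)^\xi\Big(\frac qn\Big)^\zeta\frac{n^{-\delta\mk}}{u!}\le C_\eta^q\,\frac{n^{-\delta(\xi+\zeta+\mk)}}{u!}.
\]
The parameters $j_0$ and $\tau(K)$ take $O(q)$ values. By Lemma~\ref{lem:count}(i) with $u'=0$, the tame terms sum to at most
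\begin{equation}\label{eq:final}
\sum_{\xi,\zeta,\mk,u\ge0}\frac{C_\eta^u}{u!}\big(C_\eta n^{-\delta}\big)^{\xi+\zeta+\mk}=O_\eta(1).
\end{equation}

Next consider all terms with $e(K)>D_1-D$, tame or not. The same computation applies with a loss of $n^{O(D)}$, because $u'\le D$. It leaves unused a factor $\rho^{e(K)/2}=n^{-\omega(D)}$. So these terms sum to $n^{-\omega(D)}$. We draw three conclusions.
\begin{itemize}
\item $\mathcal W_m(G_1)\le C_\eta e^{3\eta m}$ for all $m\le D$.
\item $(\E G_2(X))^2=\mathcal W_0(G_2)=n^{-\omega(D)}$, since for $G_2$ we have $h_K=0$ unless $e(K)>D_1-D$.
\item $(\E G_3(X))^2=\mathcal W_0(G_3)=o(1)$. Here all terms are tame, and $h_K=0$ unless $\xi\ge\nu(K)\ge1$, so \eqref{eq:final} gains a factor $n^{-\delta}$.
\end{itemize}
Both $|\phi_{S_A,S_B}|$ and the number of basis elements are at most $n^{O(D)}$. Thus \eqref{eq:bonf} and the first two conclusions give the bound on $\mathcal W_m(g)$.

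Given the labels, Harris's inequality shows that $X$ has no $\cc$-cycle of length at most $N$ with probability at least $\prod_{\ell=3}^N(1-(C/n)^\ell)^{n^\ell}$. This is bounded away from zero. Every other minimal bad set has $\nu\ge1$. The third conclusion therefore gives $\liminf\E[g(X)]>0$.
\end{proof}

\appendix

\section{Supplementary proofs in Section~\ref{sec:lower}}

\subsection{Proof of Lemma~\ref{lem:cont}}

By \eqref{eq:GMS}, $\|L-L_r\|_{L^2(\sQ)}\to0$ locally uniformly in $s<\sqrt\alpha$. So it suffices to show that $\E_\sQ[L_r^{2-\gamma}]$ is continuous for fixed $r$. This is a countable sum over tree pairs, and each term is continuous in $s$. By H\"older's inequality, the terms outside a finite set $\mathcal F$ sum to at most $R(s^2)^{1-\gamma/2}\sQ(\mathcal F^c)^{\gamma/2}$. For large $\mathcal F$ this is small, locally uniformly in $s$.\qed

\subsection{Proof of Lemma~\ref{lem:tail}}

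Consider the term of $G$ indexed by a set $J$ with $|J|\le D_1$. A decision tree can evaluate it by querying all pairs at no more than $CD_1$ vertices. Indeed, at a vertex of $J$ of degree above $\Delta+2$, the value of $\beta$ is constant. At any other vertex of $J$, boundedly many balls are needed, and each search stops once it finds more than $\Delta$ edges.

The term is thus a linear combination of indicators, each depending only on the pairs at $CD_1$ vertices. Such an indicator integrates to zero if some hidden edge avoids these vertices, because $\fm_\emptyset$ has total mass zero. Hence $\Phi(\Gamma)\ne0$ implies that $\Gamma$ has a vertex cover of size at most $CD_1$.

Let $\Gamma$ have $i$ edges and $v\le2i$ vertices, and put $n'=n+4i$. We have $|G|\le3^i$. By \eqref{eq:z}, the sum of $n^{-\tau(\Gamma)}|\Phi(\Gamma)|$ over all markings of $\Gamma$ is at most
\[
(C/n)^i(n+v)^v\le(C/n)^i(n')_v .
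\]
The starred sum of $(n')_v$ over unmarked diagrams counts labeled diagrams on $[n']$. Choose the two embeddings, then the cover, then the edges. This shows that diagrams with $i$ edges contribute at most
\[
\Big(\frac Cn\Big)^i(n')^{CD_1}\binom{CD_1n'}{i}\le(n')^{CD_1}\Big(CD_1\Big(\frac1i+\frac1n\Big)\Big)^i .
\]
For $i>D_2$ we have $(n')^{CD_1}\le2^i$ and $D_1(1/i+1/n)=o(1)$. Summing over $i$ proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:tree}}

Suppose that the root of $t$ carries the subtrees $t_1,\dots,t_j$. For a rooted tree $V$, let $V_x$ be the subtree at a child $x$ of the root. Define recursively
\[
\psi_t(V)=d^{-j/2}\sum_{I\subset[j]}\ \prod_{i\notin I}\big(-d\,\E\psi_{t_i}(T^A)\big)\sum_{(x_i)_{i\in I}\text{ distinct children}}\ \prod_{i\in I}\psi_{t_i}(V_{x_i}).
\]
These functions have finite moments of all orders. Let $h$ depend on $r$ generations. We prove the identity by induction on $r+e(t)+e(t')$. Its left side converges absolutely, since a hidden edge below depth $r$ gives zero and $\sum^*C^{e(U)}$ is finite over rooted trees of bounded depth.

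For a measure $\mu$ on colors and a function $\varphi$, let $\mathsf S[\mu,\varphi]$ be the following operator on functions of colored trees. It adds to the root a child carrying an independent copy $T'$ of $T$, multiplies by $\varphi(T')$, and integrates over $T'$ and over the color of the new edge according to $\mu$. These operators commute. Write $\psi^A_i(T')=\psi_{t_i}(T'^A)$ and $\psi^B_{i'}(T')=\psi_{t'_{i'}}(T'^B)$, where $t'_1,\dots,t'_{j'}$ are the root subtrees of $t'$.

A regular tree over $(t,t')$ is specified by a partial matching $\mathcal M$ between $[j]$ and $[j']$, an unordered family of hidden children, and a regular tree below each child. Sum over the trees below the children by induction. When $r=0$, hidden children simply give zero. The left side becomes the result of applying
\begin{multline*}
d^{-(j+j')/2}\sum_{\mathcal M}\prod_{(i,i')\in\mathcal M}c\,\mathsf S\big[[\cc],\psi_i^A\psi_{i'}^B\big]\prod_{i\text{ unmatched}}d\big(\mathsf S[\mu_A,\psi_i^A]-\E\psi_i^A\big)\\
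\times\prod_{i'\text{ unmatched}}d\big(\mathsf S[\mu_B,\psi_{i'}^B]-\E\psi_{i'}^B\big)\ \sum_{l\ge0}\frac{(\mathsf S_0-(2d-c))^l}{l!}
\end{multline*}
to $h$ and evaluating at the trivial tree. Here $\mathsf S_0=\mathsf S[c[\cc]+(d-c)([\ca]+[\cb]),1]$. The last sum equals $e^{-(2d-c)}e^{\mathsf S_0}$, which is the expectation over the children of $T$.

On the right side, expand $\psi_t\psi_{t'}$ and group the terms according to which children are used by both factors. Such children have color $\cc$, and they define a matching $\mathcal M$. The multivariate Mecke formula then gives the same expression. This proves the identity.

The argument also works when $s=1$ and $c=d$, in which case $T^A=T^B$. With $h=1$, only trees entirely of type $AB$ contribute. So $\E[\psi_t(T^A)\psi_{t'}(T^A)]$ is the number of isomorphisms from $t$ to $t'$, which is the orthogonality statement.\qed

\section{Enumeration of skeletons}

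This appendix proves Lemma~\ref{lem:count}. In counting we regard the base vertices as part of the structure, which can only increase the sums.

\subsection{Proof of Item (i)}

Since $\tc(K)\le\mk$, we have $\tc(K_\cap)+\tc(K_\cup)\le\zeta+2\mk$. Consider a vertex of degree at most one. Either it is marked, or it touches a marked edge, or it is a leaf whose edge has a smaller type. In the last case it is isolated in $K_\cap$ or in $K_\cup$. So there are $O(\zeta+\mk)$ such vertices.

Let $V_1$ be the set of vertices that have degree other than two, are marked, or touch a marked edge. Since $\sum_v(\deg v-2)=2\tau(K)\le2\xi$, both the size and the total degree of $V_1$ are $O(\xi+\zeta+\mk)$.

Any other special vertex is one of the $u+u'$ base vertices, or has degree two and an edge of smaller type. In the latter case it has degree at most one in a graph $H\in\{K_\cap,K_\cup\}$ containing it. Walk from it inside $H$. Either the walk reaches $V_1$, along a half-edge that no other such walk in $H$ uses, or it exhausts a path component of $H$. So there are $O(\xi+\zeta+\mk)$ of these vertices as well. The number of segments is half the total degree of the special vertices, and (i) follows.

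\subsection{Proof of Item (ii)}

Let $K$ have $a$ special vertices and $a'$ segments, so that $q=a+a'$ and $\tau=a'-a$. Label the special vertices and order the half-edges at each of them. The resulting objects have no automorphisms. So $\sum^*\rho^{e(K)/2}K!$ is at most $1/a!$ times their weighted number. Degrees, types, marks and the weighted segment lengths contribute $C^q$.

It remains to count the pairings of the $2a'$ half-edges that contain $i$ vertex-disjoint cycles. Choose the $a_1$ special vertices on these cycles, and an ordered pair of half-edges at each, in at most $C^q$ ways. Choose a permutation of these vertices with $i$ cycles, in at most $2^{a_1}a_1!/i!$ ways. Pair the remaining half-edges in at most $(2q)^{a'-a_1}$ ways. The total is at most $C^qq^{a'}/i!$. Finally, $1/a!\le e^qq^{-a}$.

\subsection{Proof of Item (iii)}

First choose the sets $V_A\subset V(S_A)$ and $V_B\subset V(S_B)$ of special vertices. We have $|V_A|+|V_B|\le2q$, and the sum of $\eta^{|V_A|+|V_B|}$ over all choices is at most $e^{2\eta m}$.

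The set $V_A$ determines $K_A$ and its segments: keep the components of $S_A$ that meet $V_A$, and repeatedly delete leaves outside $V_A$. Likewise $V_B$ determines $K_B$.

Now fix $q$, the number $j=\tc(K_\cap)+j_0$ of components of $K_\cap$, and the numbers $a_0$ and $a_0'$ of hidden special vertices and hidden segments. Then $a_0'-a_0=\tau(K)-\tau(K_\cup)$, and therefore
\[
j+a_0'-a_0=\xi+\zeta+j_0-\tau(K).
\]

To glue $K_A$ to $K_B$, choose one identified pair of special vertices in each component of $K_\cap$. There are at most $q^{2j}/j!\le e^qq^j$ ways to do so. Then explore each component. At an identified pair with degrees $x$ and $y$, choose which $i$ half-edges are identified; this also identifies the far ends of their segments. The glued vertex has degree at least $x+y-i$ in $K$, and
\[
\sum_i\binom xi\binom yi\frac{i!}{(x+y-i)!}\le2^{x+y}.
\]
So the gluings, weighted by $1/K!$, contribute at most $C^qq^j$.

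The hidden part is specified by the ends and the lengths of its segments. Weighted by $\rho^{e_\emptyset}$, it contributes at most $C^qq^{2a_0'}/(a_0!\,a_0'!)\le C^qq^{a_0'-a_0}$. The marks contribute at most $2^q$.

The powers of $q$ cancel the power in $\varpi$. Summing over $j,a_0,a_0'$ and $q$ gives at most $e^{2\eta m}\sum_{q\ge0}(C/C_0^2)^q$. This is at most $2e^{2\eta m}$ when $C_0$ is large.\qed

\end{document}
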